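# Which argument patterns allow second-order quantifier elimination?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and Yin proved that SCAN eliminates predicate quantifiers from basic path clauses whose constants have fixed argument positions. We determine exactly which argument patterns of function-free clauses guarantee elimination. The criterion is decidable. When it holds, SCAN has a finite search space. When it fails, some clause set with the same patterns defines an NP-complete property that is not first-order. We prove optimal bounds on the number of variables in the output and extend the positive result to arbitrarily nested quantifiers. We also answer Schmidt and Yin's question of how to extract uniform interpolants in the ordered fragment from the output of SCAN.

## 1. Introduction

### Previous results

Second-order quantifier elimination asks for a first-order equivalent, with equality, of a formula with quantified predicates. It always succeeds for relational monadic formulas, by work of Löwenheim, Skolem and Behmann [3]. The SCAN algorithm [9] attempts it by resolution, and succeeds on Sahlqvist formulas [11]. First-order definability is decidable for monotone monadic SNP sentences [7]. For arbitrary function-free clause sets it is undecidable, because Datalog boundedness is [10].

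A function-free, equality-free clause belongs to *basic path logic* (BPL) if all occurrences of each variable are preceded, within their atoms, by the same sequence of arguments. BPL is closed under resolution, factoring and condensation, and these rules decide it [14]. Schmidt and Yin [15] prove the following.

- SCAN terminates, and hence eliminates predicates, on a class $BPL^{\not\approx}_{fcp}$. Its normalised clauses consist of inequalities between constants and a part that lies in BPL once all constants are identified. Each constant is confined to one argument position.
- BPL has uniform interpolation.

They give no size bounds, and they leave open whether uniform interpolants in the ordered fragment can be extracted from SCAN's output.

### Definitions

Terms are variables or constants. Each predicate is either *hidden* (to be eliminated) or *visible*. Equality is visible, and nullary predicates are allowed. For a finite set $N$ of universally closed clauses with hidden predicates $\bar X$, put $\Phi_N=\exists\bar X\,N$. Let $n\ge2$ be the number of symbols in $N$, and let $r$ be the largest hidden arity, taken to be at least 1.

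Clauses are *normalised* by deleting literals $t\ne t$ and replacing $C\lor x\ne t$ or $C\lor t\ne x$ by $C[t/x]$. As in [15], we assume that all clauses are normalised. Thus negative equalities occur only between distinct constants. SCAN's inference rules, for hidden $X$, are

$$\frac{C\lor X(\bar s)\qquad C'\lor\neg X(\bar t)}{C\lor C'\lor\bar s\ne\bar t}\qquad\qquad\frac{C\lor\pm X(\bar s)\lor\pm X(\bar t)}{C\lor\pm X(\bar s)\lor\bar s\ne\bar t}.$$

Here $\bar s\ne\bar t$ means $\bigvee_i s_i\ne t_i$, and the signs in the second rule agree. Premises are renamed apart and may be copies of one clause. *Condensation* replaces a clause by a minimal subclause that it subsumes.

Let $\mathrm{Sat}(N)$ be the closure of $N$, up to renaming, under inferences followed by normalisation and condensation. Let $\mathrm{Out}(N)$ consist of its clauses without hidden predicates. If $\mathrm{Sat}(N)$ is finite, then every run of SCAN that condenses its conclusions and never derives a clause twice terminates.

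The *graph* of a clause has the variables as vertices, two being adjacent if they occur in a common atom. We forbid two configurations.

**Bridges.** Let $A,B$ be hidden atoms of one clause. A *bridge* is a path in its graph from $\operatorname{var}A$ to $\operatorname{var}B$ that avoids $\operatorname{var}A\cap\operatorname{var}B$.

**Inversions.** Fix three symbols $p,q,*$. A *step* $(C,A,B,\theta)$ consists of a clause $C\in N$, hidden atoms $A,B$ of $C$ (possibly equal), and a map $\theta$ sending variables into $\{p,q,*\}$ and all constants to $*$. It leads from $A\theta$ to $B\theta$, and its *label* is
$$\theta(\operatorname{var}A\cap\operatorname{var}B)\cap\{p,q\}.$$
An *inversion* is a sequence of steps, each starting where the previous one ends, with labels
$$\{p\},\ \{p,q\},\ \dots,\ \{p,q\},\ \{q\}.$$
There may be no middle steps.

Call $N$ **tame** if it has no bridge and no inversion. Bridges are found in polynomial time, and inversions by a search among at most $n3^r$ ground atoms. So tameness is decidable in time $2^{O(r)}n^{O(1)}$.

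For example, let $U,X$ be hidden. The clause $\neg U(x)\lor\neg E(x,y)\lor U(y)$ has a bridge. The two clauses
$$X(x,y)\lor X(y,x)\lor\neg E(x,y),$$
$$\neg X(x,y)\lor\neg X(y,x)\lor\neg E(y,z)\lor\neg E(z,x)\lor X(u,u)$$
form a tame set, although neither is in BPL. Adding $\neg X(x,y)\lor U(x)$ creates an inversion through $U(p),X(p,q),X(q,p),U(q)$.

We now make "the same argument patterns" precise. A finite clause set $N'$ is a *relative* of $N$ if there is an arity-preserving map $\rho$ from its predicates to those of $N$ such that:

- $\rho$ sends hidden predicates to hidden predicates;
- $\rho$ sends the atoms of each clause of $N'$ into the atoms of some clause of $N$.

Signs are ignored. We call $P$ a *copy* of $\rho(P)$. A hidden predicate may have visible copies.

A *uniform interpolant* of a sentence, for a given logic, is a sentence in its visible signature with the same hidden-free consequences in that logic. These consequences may contain new symbols.

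### New results

**Theorem 1 (dichotomy).** The following are equivalent.

1. $N$ is tame.
2. $\mathrm{Sat}(N')$ is finite for every relative $N'$.
3. $\Phi_{N'}$ is first-order definable for every relative $N'$.
4. $\Phi_{N'}$ is first-order definable over finite structures for every relative $N'$.
5. Every relative has a uniform interpolant in first-order logic with equality.

If $N$ is tame, then $\mathrm{Out}(N)$ is a finite equivalent of $\Phi_N$. Otherwise, for some relative $N'$, recognising the finite models of $\Phi_{N'}$ is NP-complete.

All finite subsets of BPL and of $BPL^{\not\approx}_{fcp}$ are tame (Lemma 6). So Theorem 1 strictly extends the main theorem of [15], and no larger class closed under relatives admits elimination. An individual non-tame set may still be eliminable, for instance because of its signs.

**Theorem 2 (number of variables).** If $N$ is tame, then $\Phi_N$ is equivalent to a computable finite set of clauses with at most $2^{n^{O(r)}}$ variables each. This is optimal: for every $r\ge3$ there is a tame $N$ with $n=O(r^2)$ for which some clause must have at least $2^{(r-1)!}=2^{n^{\Omega(r)}}$ variables.

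The *ordered fragment* [12] is defined by levels. Formulas of level $i$ are Boolean combinations of $\top$, atoms $P(x_1,\dots,x_i)$, and formulas $\exists x_{i+1}\psi$ and $\forall x_{i+1}\psi$ with $\psi$ of level $i+1$. Sentences have level 0.

**Theorem 3 (nested quantifiers).** Every function-free second-order sentence whose skeleton, defined in Section 6, is tame is effectively equivalent to a first-order sentence. This includes ordered sentences with existential and universal predicate quantifiers inserted anywhere.

**Theorem 4 (BPL).** Let $N\subseteq BPL$, with constants in arbitrary positions. Then $\Phi_N$ has a first-order equivalent of size $2^{O(n\log n)}$. It also has an equivalent consisting of $2^{2^{O(n)}}$ clauses of size $2^{O(n)}$. Moreover, $N$ has a uniform interpolant in BPL obeying these two clause bounds. Both clause bounds are optimal, for equivalents and for interpolants.

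**Theorem 5 (extraction).** Let $M$ be the output of SCAN on the clause form of the constant Skolemisation of an ordered sentence $\varphi$. A uniform interpolant of $\varphi$ in the ordered fragment can be computed from $M$ in time $2^{O(|M|)}$.

### Sources of ideas

Inversions are adapted from Dalvi and Suciu's work on probabilistic query evaluation [5]. Amarilli, Bourhis and Senellart [2] connected inversion-free queries with bounded tree-depth. Section 6 uses the method of Elberfeld, Grohe and Tantau [6]. Section 7 adapts the normal-form construction of modal uniform interpolants, as in [4]. The mere existence of ordered uniform interpolants can also be approached through Herzig's translation into modal logic [12]. The contribution of Theorem 5 is the extraction requested in [15].

## 2. The structure of tame sets

**Lemma 6.** Suppose that each clause of $N$ lies in BPL after deleting ground inequalities and replacing every constant by $*$. Then $N$ is tame, whichever predicates are hidden.

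*Proof.* These operations do not affect tameness, so perform them. Call $x$ an ancestor of $y$ if $x=y$ or $x$ precedes $y$ in an atom. This is a forest order on the variables of a clause. Adjacent variables are comparable, and the variables of each atom are closed under ancestors. By induction on length, every path has a vertex that is an ancestor of all its vertices. For a path from $\operatorname{var}A$ to $\operatorname{var}B$, this vertex lies in both sets. So there is no bridge.

The variables shared by two atoms are those in the longest common prefix of their argument lists. Hence, in a step with nonempty label, the two ground atoms have the same first entry other than $*$, and this entry belongs to the label. Along an inversion it would have to be both $p$ and $q$. ∎

In a clause, a variable is *core* if it occurs in a hidden atom. For a core variable $x$ put
$$S_x=\bigcap\{\operatorname{var}A: A\text{ hidden},\ x\in\operatorname{var}A\}.$$
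The *nodes* of the clause are $\emptyset$ and the sets $S_x$. Its *blocks* are the classes of visible literals under the equivalence relation generated by sharing a non-core variable.

**Lemma 7.** In a clause without bridges:

- (a) If $A$ is hidden, then $\operatorname{var}A$ is a node. Every nonempty node contained in it equals $\operatorname{var}A\cap\operatorname{var}B$ for some hidden $B$.
- (b) The nodes form a tree under inclusion, and every node containing $x$ contains $S_x$.
- (c) The core variables of each block lie in one node.

*Proof.* Fix $A$. The sets $\operatorname{var}A\cap\operatorname{var}B$, for hidden $B$, form a chain. Otherwise $A$ contains variables $x\in\operatorname{var}B\setminus\operatorname{var}B'$ and $y\in\operatorname{var}B'\setminus\operatorname{var}B$, and the edge $xy$ is a bridge. For $x\in\operatorname{var}A$, the set $S_x$ is the least member of this chain containing $x$. So the nodes inside $\operatorname{var}A$ form a chain with union $\operatorname{var}A$. This gives (a) and the first part of (b). The second part follows from the definition of $S_x$.

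Two core variables $x,y$ of a block are joined by a path whose inner vertices are non-core. Choose hidden atoms $A,B$ containing $x,y$ respectively. The path is not a bridge, so $x$ or $y$ lies in both atoms. Thus $x,y$ occur in a common hidden atom, and $S_x,S_y$ are comparable. The largest of these nodes proves (c). If the block has no core variable, take $\emptyset$. ∎

The next lemma says that, without inversions, ground atoms behave like path atoms once their entries are suitably reordered.

Let $D$ be a set, and interpret the constants in a subset $K\subseteq D$. For a ground hidden atom $\alpha$ over $D$, let $\operatorname{supp}\alpha$ be the set of its entries outside $K$.

**Lemma 8 (addresses).** Suppose $N$ has no inversion. Each $\alpha$ can be given a word $\operatorname{ad}(\alpha)$, listing $\operatorname{supp}\alpha$ without repetition, so that the following holds. For all hidden atoms $A,B$ of a clause of $N$ and every assignment $\eta$ into $D$, the words $\operatorname{ad}(A\eta)$ and $\operatorname{ad}(B\eta)$ begin with the same listing of
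$$J=\eta(\operatorname{var}A\cap\operatorname{var}B)\setminus K.$$

*Proof.* For distinct $d,e\in\operatorname{supp}\alpha$, let $\pi_{de}$ send $d$ to $p$, $e$ to $q$, and everything else to $*$. Write $d\prec_\alpha e$ if some sequence of one or more steps, labelled $\{p\},\{p,q\},\dots,\{p,q\}$, ends in $\pi_{de}(\alpha)$.

This relation is asymmetric. If also $e\prec_\alpha d$, take a sequence witnessing this, exchange $p$ and $q$, reverse it, and append it to the first sequence. The result is an inversion.

Call $I\subseteq\operatorname{supp}\alpha$ a *cut* of $\alpha$ if $d\prec_\alpha e$ for all $d\in I$ and $e\in\operatorname{supp}\alpha\setminus I$. By asymmetry the cuts form a chain, whose largest member is $\operatorname{supp}\alpha$. Fix a linear order on $D$. Let $\operatorname{ad}(\alpha)$ list the elements according to the least cut containing them, breaking ties by this order.

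Now let $\alpha=A\eta$ and $\beta=B\eta$, with $A,B$ in the clause $C$. If $d\in J$ and $e\in\operatorname{supp}\alpha\setminus J$, then $(C,B,A,\pi_{de}\circ\eta)$ has label $\{p\}$. So $J$ is a cut of $\alpha$, and symmetrically of $\beta$.

If $d,e\in J$ are distinct, the corresponding step has label $\{p,q\}$. So $\prec_\alpha$ and $\prec_\beta$ agree on $J$. Therefore $\alpha$ and $\beta$ have the same cuts inside $J$, and the claim follows. ∎

## 3. Saturation of tame sets

We first record the correctness of saturation, in essence due to [9].

**Lemma 9.** For every $N$, the sentence $\Phi_N$ is equivalent to the possibly infinite set $\mathrm{Out}(N)$.

*Proof.* The rules are sound, which gives one direction. Suppose $\mathfrak A\not\models\Phi_N$. For each $C\in N$ and each assignment $\eta$ falsifying its visible literals, form the propositional clause of hidden literals of $C\eta$. These clauses are unsatisfiable, so they have a finite resolution refutation.

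Say that $(C,\eta)$ *covers* a propositional clause $G$ if $C\in\mathrm{Sat}(N)$ and $\eta$ falsifies the visible literals of $C$ and sends its hidden literals into $G$. The initial clauses are covered.

Consider a resolution step with covered premises. If, in one of the covers, no literal is sent to the literal resolved upon, that pair covers the resolvent. Otherwise, factor each covering clause until exactly one such literal remains, and resolve the two clauses. All new inequalities are false under the assignments. Hence normalisation does not change the values of the remaining literals, and condensation only deletes literals. If condensation removes the last such literal along the way, we are in the previous case. So the resolvent is covered.

A cover of the empty clause gives a member of $\mathrm{Out}(N)$ that is false in $\mathfrak A$. ∎

A graph has *tree-depth at most $h$* if its vertices can be arranged in a rooted forest, with at most $h$ vertices per branch, so that adjacent vertices are comparable.

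**Lemma 10.** If $N$ is tame, the graph of every clause in $\mathrm{Sat}(N)$ has tree-depth at most $r+n$.

*Proof.* Take finitely many variable-disjoint copies of clauses of $N$, with all constants replaced by $*$. Choose some pairs of hidden atoms, the two atoms of each pair having the same predicate. Let $\sigma$ be a most general simultaneous unifier of the pairs. It exists because there is only one constant. Call the set of all resulting atoms an *unfolding*. Unfoldings are closed under disjoint union and under unifying two further hidden atoms.

Once constants are replaced by $*$, normalising $\bar s\ne\bar t$ is exactly the unification algorithm for $\bar s$ and $\bar t$. By induction on derivations, the atoms of a derived clause therefore lie in an unfolding, after deleting ground inequalities and replacing constants by $*$. It suffices to bound the tree-depth of unfoldings.

Apply Lemma 8 with $D$ consisting of $*$ and the variables of the unfolding, and with $K=\{*\}$. For a variable $v$ of a hidden atom $\alpha$ of the unfolding, let $w(\alpha,v)$ be the prefix of $\operatorname{ad}(\alpha)$ ending in $v$.

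This prefix does not depend on $\alpha$. Indeed, since $\sigma$ is most general, any two occurrences in hidden atoms of variables sent to $v$ are linked by a chain of moves of two kinds:

- Move to another occurrence of the same variable in a hidden atom of the same clause copy. Lemma 8 shows that the prefix is unchanged.
- Move to the same position in the other atom of a chosen pair. The two atoms are equal after applying $\sigma$.

Write $w(v)$ for the common prefix. Make $u$ an ancestor of $v$ when $w(u)$ is a prefix of $w(v)$. This gives a forest of height at most $r$ in which the variables of each hidden atom lie on a branch.

The unifier does not touch non-core variables. By Lemma 7(c), the images of the core variables of each original block lie on a branch. Attach the block's non-core variables as a chain below the lowest of these images, or as a new tree if no image is a variable. Now the variables of every atom lie on a branch, and the height is at most $r+n$. ∎

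**Corollary 11.** If $N$ is tame, $\mathrm{Sat}(N)$ is finite.

*Proof.* We use the standard argument for cores of bounded tree-depth [13]. We show by induction on $h$ that, over any finite signature, clauses of tree-depth at most $h$ fall into finitely many classes under mutual subsumption.

For $h=0$ the clauses are ground. In general, a clause consists of a ground part and variable-disjoint parts, one for each tree of its forest. Replacing the root of such a part by a fresh constant lowers its height. So these parts fall into finitely many classes. The class of the clause is determined by its ground part and by the set of classes of its other parts.

Finally, condensed clauses that subsume each other are renamings of each other. ∎

## 4. Non-tame patterns are hard

**Proposition 12.** If $N$ is not tame, it has a relative $N'$ such that the class of finite models of $\Phi_{N'}$ is NP-complete and not first-order definable.

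*Proof.* We encode a 3-CNF formula $F$ with variable set $L$ and clause set $R$. Repeated literals are allowed. For $j\in\{1,2,3\}$ and $s\in\{+,-\}$, put
$$E_{j,s}=\{(d,e)\in L\times R:\text{the $j$th literal of $e$ is $d$ with sign $s$}\}.$$
The structure $\mathfrak A_F$ has domain $L\sqcup R\sqcup\{*\}$, and all constants denote $*$.

For a tuple $t$ over $\{p,q,*\}$, let $t[d,e]$ result from substituting $d$ for $p$ and $e$ for $q$. We omit an argument that is not used. Write $P\langle H\rangle$ for the predicate $P$ applied to the arguments of the atom $H$.

Below we choose hidden atoms $A,B$ of $N$ and tuples $a,b$ of the corresponding arities. The tuple $a$ contains $p$ but not $q$, and $b$ contains $q$ but not $p$. Let $U$ be a hidden copy of the predicate of $A$, and let $V_1,V_2,V_3$ be hidden copies of the predicate of $B$. Put $U^+=U$ and $U^-=\neg U$.

For each $(j,s)$ we construct a set of clauses, called a *wire*, that does not depend on $F$. Its predicates other than $U,V_j$ are private to it. Given $U$ and $V_j$, the wire will be satisfiable over $\mathfrak A_F$ exactly when

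$$V_j(b[e])\ \Longrightarrow\ U^s(a[d])\qquad\text{for all }(d,e)\in E_{j,s}.\tag{1}$$

Write $E=E_{j,s}$. A *guard* for an atom $H$ and a map $\theta$ is a fresh visible copy of the predicate of $H$. In $\mathfrak A_F$ it denotes $\{t[d,e]:(d,e)\in E\}$, where $t$ is the argument tuple of $H\theta$.

*Case 1: there is a bridge.* Take a shortest bridge $z_0,\dots,z_k$, say from $A$ to $B$. Then $k\ge1$, the variables $z_0,\dots,z_{k-1}$ are not in $B$, and $z_k$ is not in $A$. Choose atoms $H_i$ of the clause containing $z_{i-1}$ and $z_i$.

Let $\theta$ send $z_0,\dots,z_{k-1}$ to $p$, send $z_k$ to $q$, and send everything else to $*$. Let $a,b$ be the argument tuples of $A\theta,B\theta$. The wire is the single clause
$$U^s\langle A\rangle\lor\neg V_j\langle B\rangle\lor\bigvee_{H\in\{A,B,H_1,\dots,H_k\}}\neg G_H\langle H\rangle,$$
where $G_H$ is a guard for $H$ and $\theta$.

Each $(d,e)\in E$, substituted into $\theta$, gives an assignment satisfying the guards. So the wire implies (1).

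Conversely, let $\eta$ satisfy the guards. The guard of $H_k$ gives $(\eta z_{k-1},\eta z_k)=(d,e)\in E$. The guards of the earlier $H_i$ give $\eta z_0=\dots=\eta z_{k-1}$. The guards of $A$ and $B$ then force their arguments to be $a[d]$ and $b[e]$. So (1) implies the wire.

*Case 2: there is an inversion* $(C_i,A_i,B_i,\theta_i)$, $1\le i\le\ell$. Reset $\theta_1$ to $*$ on $\operatorname{var}A_1\setminus\operatorname{var}B_1$, and reset $\theta_\ell$ to $*$ on $\operatorname{var}B_\ell\setminus\operatorname{var}A_\ell$. We still have an inversion.

Let $t_0,\dots,t_\ell$ be the argument tuples of the ground atoms along it. Put $A=A_1$, $B=B_\ell$, $a=t_0$ and $b=t_\ell$. The first and last labels show that $a$ and $b$ have the required form. Every $t_i$ with $i<\ell$ contains $p$.

For $0<i<\ell$, take a fresh hidden copy $W_i$ of the predicate of $B_i$. Let $W_0$ abbreviate $\neg U^s$ and $W_\ell$ abbreviate $\neg V_j$. The wire consists of the clauses
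$$G_i\langle A_i\rangle\land G'_i\langle B_i\rangle\land W_{i-1}\langle A_i\rangle\ \to\ W_i\langle B_i\rangle\qquad(1\le i\le\ell),$$
where $G_i,G_i'$ are guards for $A_i,B_i$ and $\theta_i$.

Substituting $(d,e)\in E$ into all the $\theta_i$ gives a chain of implications from $W_0(a[d])$ to $W_\ell(b[e])$. So the wire implies (1).

Conversely, assume (1), and for $0<i<\ell$ put
$$W_i=\{t_i[d,e]:(d,e)\in E\text{ and }W_0(a[d])\}.$$
Suppose an assignment satisfies the premises of the $i$th clause. The arguments of $A_i$ and $B_i$ are then $t_{i-1}[d,e]$ and $t_i[d',e']$, with both pairs in $E$. Since $t_{i-1}$ contains $p$, we get $W_0(a[d])$. If $i<\ell$, a shared variable is mapped to $p$ by $\theta_i$, so $d=d'$ and the conclusion holds. If $i=\ell$, a shared variable is mapped to $q$, so $e=e'$ and the conclusion follows from (1).

*The reduction.* Let $N'$ consist of the six wires and the clause $V_1\langle B\rangle\lor V_2\langle B\rangle\lor V_3\langle B\rangle$. It is a relative of $N$.

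If $\mathfrak A_F\models\Phi_{N'}$, then by (1) the assignment $d\mapsto U(a[d])$ satisfies $F$. Conversely, use a satisfying assignment of $F$ to define $U$ on the tuples $a[d]$. Let $V_j(b[e])$ say that the $j$th literal of $e$ is true, and make $V_j$ true on all other tuples. Then (1) and the last clause hold. This proves NP-hardness, and membership in NP is immediate.

Finally, for $u\in\{0,1\}^m$, let $F_u$ express $y_0=y_m=0$ and $y_i=y_{i-1}\oplus u_i$, with two clauses for each $i$. It is satisfiable exactly when $u$ has even parity. With clauses named by their positions, the domain of $\mathfrak A_{F_u}$ depends only on $m$. Each membership in $E_{j,s}$ depends on at most one bit of $u$, and each guard fact is a disjunction of such memberships. A first-order definition of $\Phi_{N'}$ would therefore give constant-depth, polynomial-size circuits for parity. These do not exist [1, 8]. ∎

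**Proof of Theorem 1.** The map $\rho$ sends bridges and inversions of a relative to bridges and inversions of $N$. Hence relatives of tame sets are tame, and Corollary 11 gives $1\Rightarrow2$. Lemma 9 gives $2\Rightarrow3$. The implications $3\Rightarrow4$ and $3\Rightarrow5$ are immediate, and Proposition 12 gives $4\Rightarrow1$. A uniform interpolant of $N'$ follows from $\Phi_{N'}$ and implies $\mathrm{Out}(N')$, so Lemma 9 gives $5\Rightarrow3$. The last two assertions follow from Lemma 9, Corollary 11 and Proposition 12. ∎

## 5. Proof of Theorem 2

### Upper bound

Put $m=(2n)^{r+1}$ and $W=2^{mr+1}(1+mn)$. We show that every $\mathfrak A\not\models\Phi_N$ has a substructure, generated by at most $W$ elements, that also falsifies $\Phi_N$.

This suffices, because $\Phi_N$ is preserved under substructures. It is then equivalent to the set of clauses negating the diagrams of its countermodels with at most $W$ generators. These countermodels can be enumerated.

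*Splitting the clauses.* Use Lemma 7 in each clause $C$. Assign each hidden literal to the node given by its variables. Close each block universally over its non-core variables, and assign it to a node containing its core variables. Let $\Lambda_S$ be the disjunction of everything assigned to the node $S$.

For each non-root node $S$, with parent $S^-$, introduce a new predicate $Z_S$ whose arguments are the variables in $S^-$. Different clauses use different predicates. Replace $C$ by the formulas

$$\forall S\ \Big(\neg Z_S(S^-)\lor\Lambda_S\lor\bigvee_{T\text{ child of }S}Z_T(S)\Big),\tag{2}$$

omitting the first disjunct at the root.

By Lemma 7(b), a core variable $x$ occurs only in the subtree rooted at $S_x$. So the quantifiers of $C$ can be pushed inwards along the tree, and (2) introduces a name for each resulting positive subformula. Thus $C$ is equivalent to the conjunction of the formulas (2), with the $Z_S$ existentially quantified.

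Ground (2) over $\mathfrak A$ and evaluate the closed blocks. This gives a propositional clause set $\Gamma(\mathfrak A)$, which is satisfiable exactly when $\mathfrak A\models\Phi_N$.

*Placing the ground clauses on a tree.* Use Lemma 8, with $K$ the set of values of the constants. For a nonempty node $S$ and an assignment $\eta$ on $S$, extend $\eta$ to the whole clause and choose a hidden $A$ with $S\subseteq\operatorname{var}A$. By Lemma 7(a), $S=\operatorname{var}A\cap\operatorname{var}B$ for some hidden $B$. So a prefix $w(S,\eta)$ of $\operatorname{ad}(A\eta)$ lists $\eta(S)\setminus K$.

For a fixed extension, Lemma 8 shows that this prefix is independent of $A$. It is also independent of the extension. Indeed, given two extensions, there is a third that agrees with the first on $A$ and with the second on $B$, and Lemma 8 applies to it. Let $w(\emptyset,\eta)$ be the empty word.

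Place the instance of (2) under $\eta$, and its atoms $Z_T(\eta S)$, at $w(S,\eta)$. Place each original hidden ground atom at its address. Then:

- every atom of a ground clause is placed at a prefix of the place of that clause;
- all arguments of atoms placed at prefixes of $w$ lie in $w$ or $K$, a set of at most $2n$ elements.

There are at most $2n$ hidden or new predicates, and at most $2n$ formulas (2). So at most $m$ atoms are placed at prefixes of $w$, and at most $m$ clauses are placed at $w$.

*Bounding the branching.* By compactness, choose a finite minimal unsatisfiable $\Gamma_0\subseteq\Gamma(\mathfrak A)$. Fix an originating instance for each of its clauses. Let $\mathcal T$ be the tree of prefixes of their places.

For a child $wd$ of $w$ in $\mathcal T$, let $\Gamma_d$ consist of the clauses of $\Gamma_0$ placed at or below $wd$. An atom shared by $\Gamma_d$ and $\Gamma_0\setminus\Gamma_d$ is placed at a prefix of $w$. By minimality, $\Gamma_0\setminus\Gamma_d$ has a satisfying assignment $\nu_d$.

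Suppose $d\ne e$ and that $\nu_d,\nu_e$ agree on the atoms placed at prefixes of $w$. Using $\nu_e$ on the atoms of $\Gamma_d$ and $\nu_d$ elsewhere then satisfies $\Gamma_0$, a contradiction. Hence $w$ has at most $2^m$ children. As words have length at most $r$, we get $|\mathcal T|\le2^{mr+1}$.

Take the last entry of every nonempty word in $\mathcal T$. For each clause of $\Gamma_0$, add at most $n$ elements witnessing that its closed blocks are false. If nothing has been chosen, take any one element. These at most $W$ elements generate a substructure $\mathfrak B$ with $\Gamma_0\subseteq\Gamma(\mathfrak B)$, as required.

### Lower bound

Let $s=r-1$ and $\bar x=(x_1,\dots,x_s)$. Let $\tau_i$ exchange positions $i$ and $i+1$. With $X,Y$ hidden, take the clause forms of

$$\begin{aligned}
\mathit{First}(\bar x)&\to Y(\bar x,y),\\
\mathit{Next}_i(\bar x)\land Y(\bar x,y)\land(X(\bar x)\leftrightarrow Q(\bar x,y))&\to Y(\tau_i\bar x,y)\qquad(1\le i<s),\\
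\mathit{Last}(\bar x)\land Y(\bar x,y)\land(X(\bar x)\leftrightarrow Q(\bar x,y))&\to\bot.
\end{aligned}$$

The size is $O(s^2)$. The variable sets of hidden atoms in each clause are nested, so there is no bridge.

Let $I$ be the subset of $\{p,q\}$ occurring in the first $s$ positions of a ground atom. Every step preserves $I$. Its label is $I$, unless it joins two $Y$-atoms, in which case the label contains all their entries other than $*$. The first step of an inversion has label $\{p\}$ and ends in an atom containing $q$, so $I=\{p\}$. The last step similarly forces $I=\{q\}$. Hence the set is tame.

List the permutations of distinct elements $e_1,\dots,e_s$ as $\pi_1,\dots,\pi_{s!}$, with consecutive ones differing by an adjacent transposition (the Steinhaus–Johnson–Trotter order). Let $\mathit{First}$, $\mathit{Next}_i$ and $\mathit{Last}$ describe this list. For every set $P$ of permutations add an element $d_P$, and put $Q=\{(\pi,d_P):\pi\in P\}$.

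This structure falsifies $\Phi_N$. Given $X$, let $P$ be the set of permutations in $X$. The clauses propagate $Y(\pi_j,d_P)$ along the whole list, and the last clause fails.

A substructure omitting some $e_i$ satisfies $\Phi_N$, with $Y$ empty. So does a substructure that contains all the $e_i$ and omits some $d_P$ with $P\ne\emptyset$. For this, take $X=P$, and let $Y(\pi_j,y)$ say that $X$ and $Q(\cdot,y)$ agree on $\pi_1,\dots,\pi_{j-1}$.

Thus every substructure falsifying $\Phi_N$ has at least $2^{s!}$ elements. Any equivalent clause set has a clause that is false in our structure. That clause remains false in the substructure on the values of its variables, so it has at least $2^{s!}$ variables. ∎

## 6. Arbitrarily nested quantifiers

Let $\varphi$ be a function-free second-order sentence, written with $\neg,\land,\exists x,\exists X$. Assume that no predicate quantifier is vacuous and that quantified predicates do not also occur free. Declare the quantified predicates hidden.

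Call a subformula occurrence *active* if it contains a hidden atom. For a hidden atom $\psi$, put $[\psi]=\psi$. For any other active $\psi$, let $[\psi]$ be a fresh hidden predicate applied to the free individual variables of $\psi$. The *skeleton* of $\varphi$ consists of the clauses
$$[\psi]\lor[\chi],\qquad\chi\text{ an active immediate subformula of }\psi.$$
In each of these clauses, one atom contains all the variables of the other.

The next lemma is proved for finite graphs in [6]. We include the argument because we need infinite structures too. MSO denotes monadic second-order logic.

**Lemma 13.** On structures of tree-depth at most $h$ with unary and binary relations, every MSO sentence is effectively equivalent to a first-order sentence.

*Proof.* For every MSO formula $\Theta$ one can compute MSO formulas $\theta_1,\dots,\theta_k$ and an MSO sentence $\beta$ over $k$ unary predicates with the following property. A disjoint union satisfies $\Theta$ exactly when its set of summands, coloured according to which $\theta_i$ they satisfy, satisfies $\beta$.

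To see this, use the syntax with set variables only. Its atoms are $Y\subseteq Y'$, "$Y$ meets $P$", and "an $E$-edge leads from $Y$ to $Y'$". The atomic and Boolean cases are immediate. For $\exists Y$, first pass to Boolean combinations so that exactly one $\theta_i$ always holds. Use the formulas $\exists Y\theta_i$ as new colours. The new sentence guesses a partition of the summands that is consistent with these colours and satisfies $\beta$.

By monadic elimination [3], which holds on all domains, $\beta$ can be taken first-order.

Now use induction on $h$. The case $h=0$ concerns only the empty structure. At tree-depth at most $h$, paths have fewer than $2^h$ vertices, so connectivity is first-order. Inductively, so is "tree-depth at most $g$": it says that each component has a vertex whose deletion leaves tree-depth at most $g-1$.

In a connected structure, quantify a vertex $v$ whose deletion leaves tree-depth at most $h-1$. An MSO sentence becomes a Boolean combination of atomic statements about $v$ and MSO sentences about the remainder, in which new colours record the edges to and from $v$. Apply the induction hypothesis.

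In a general structure, apply the connected case to the $\theta_i$. Then evaluate $\beta$ on the components, representing them by vertices and reading equality as "same component". ∎

**Proof of Theorem 3.** Assume that $\varphi$ is active, since otherwise it is first-order. Given $\mathfrak A$, form a structure $G(\mathfrak A)$. Its vertices are all ground atoms over $\mathfrak A$ of the skeleton's predicates, coloured by predicate. For each immediate subformula $\chi$ of an active $\psi$, add:

- the edge relation $E_\chi=\{([\psi]\eta,[\chi]\eta):\eta\text{ an assignment}\}$, if $\chi$ is active;
- the colour $P_\chi=\{[\psi]\eta:\mathfrak A\models\chi[\eta]\}$, otherwise.

By Lemma 8, of two adjacent vertices one has an address that is a prefix of the other's. Addresses have bounded length, and boundedly many vertices share an address. Arrange the vertices of each address in a chain, and order these chains by prefix. This bounds the tree-depth of $G(\mathfrak A)$ by a number computable from $\varphi$.

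For each active $\psi$ we define an MSO formula $\psi^\#(v)$ that holds at $[\psi]\eta$ exactly when $\psi$ holds under $\eta$. A hidden predicate is represented by the set of its true ground atoms. Translate an $X$-atom by $v\in X$. Translate negation, conjunction and $\exists X$ by the same operation, replacing each immediate subformula $\chi$ by
$$\exists v'\,(E_\chi(v,v')\land\chi^\#(v'))$$
if it is active, and by $P_\chi(v)$ otherwise. The displayed formula also translates $\exists x\chi$. Correctness follows by induction, since $[\psi]\eta$ determines $\eta$ on the free variables of $\psi$.

By Lemma 13, $\mathfrak A\models\varphi$ is expressed by a first-order sentence about $G(\mathfrak A)$. Its vertices are tuples from $\mathfrak A$ tagged by finitely many predicates, and its edges and colours are first-order definable in $\mathfrak A$. So this sentence translates into a first-order sentence about $\mathfrak A$.

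For an ordered sentence with predicate quantifiers inserted, every skeleton atom can be written with arguments $x_1,\dots,x_i$. The skeleton is then in BPL, and it is tame by Lemma 6. ∎

## 7. Basic path logic and the ordered fragment

### Path formulas

A *path formula of level $i$* is built with $\land,\lor,\top,\bot$ from *items* of three kinds:
$$\pm P(x_1,\dots,x_i),\qquad\forall x_{i+1}\psi,\qquad[c]\psi.$$
Here $\psi$ is a path formula of level $i+1$, and $[c]\psi$ means that $\psi$ holds when $x_{i+1}$ takes the value of the constant $c$.

In the prefix tree of the argument lists of a BPL clause, each variable labels exactly one edge. Read variable edges as $\forall$, constant edges as $[c]$, and branching as disjunction. This turns a BPL clause set into an equivalent level-0 path formula of linear size.

Conversely, $\lor$, $\forall$ and $[c]$ distribute over $\land$. After renaming bound variables apart, a level-0 path formula of size $s$ therefore yields at most $2^s$ BPL clauses of size $O(s)$.

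A path formula $\psi$ with $t$ top-level items is equivalent to a disjunction of at most $2^t$ terms

$$\lambda\land\forall x\,\beta\land\bigwedge_c[c]\gamma_c.\tag{3}$$

Each term comes from a subset of the items. Here $\lambda$ is a consistent conjunction of literals, $\beta$ conjoins the bodies of the chosen $\forall$-items, and $\gamma_c$ conjoins those of the chosen $[c]$-items. If no $\forall$-item is chosen, then $\beta=\top$ and that conjunct is omitted.

Let $\lambda^-$ be $\lambda$ without its hidden literals. Define recursively, with disjunctions over the terms (3),

$$\begin{aligned}
\psi^e&=\bigvee\Big(\lambda^-\land\forall x\,\beta^e\land\bigwedge_c[c](\beta\land\gamma_c)^e\Big),\\
\psi^o&=\bigvee\Big(\lambda\land\forall x\,\beta^o\land\bigwedge_c\exists x\,(\beta\land\gamma_c)^o\Big).
\end{aligned}$$

Then $\psi^e$ is a hidden-free path formula and $\psi^o$ is an ordered formula. By induction, $\psi$ implies both.

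Both can be computed in time $2^{O(|\psi|)}$. Let $t_i$ count the level-$i$ item occurrences in $\psi$. A recursive call at level $i$ has at most $t_i$ top-level items, so it makes at most $t_i2^{t_i}\le4^{t_i}$ further calls. Since $\sum_i t_i\le|\psi|$, the bound follows.

**Lemma 14.** In structures where distinct constants denote distinct elements, $\psi^e$ is equivalent to $\exists\bar X\psi$.

*Proof.* One direction was just noted. For the other, use induction on the nesting depth. Suppose that the disjunct of $\psi^e$ coming from (3) holds at a tuple $w$. The truth of a path formula at $w$ depends only on the predicates at $w$ and its extensions.

Interpret the hidden predicates at $w$ so that $\lambda$ holds. For each element $d$, interpret them at $wd$ and its extensions using the induction hypothesis. Make $\beta\land\gamma_c$ true at $wd$ if $d$ is the value of a constant $c$ in the conjunction (3), and make $\beta$ true otherwise. There is at most one such $c$. The choices concern disjoint sets of tuples, so they can be combined, and then (3) holds. ∎

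### Proof of Theorem 4

*Upper bounds.* Let $\psi$ be the path formula of $N$. For each equivalence relation $\sim$ on the constants, let $\delta_\sim$ be the conjunction of equalities and inequalities describing it. Let $\psi_\sim$ replace each constant by a representative of its class. By Lemma 14,
$$\Phi_N\equiv\bigwedge_\sim\big(\delta_\sim\to(\psi_\sim)^e\big).$$
There are at most $n^n$ conjuncts, each of size $2^{O(n)}$. Converting them to clauses separately gives the clause bounds.

The BPL clause form of $\psi^e$ obeys the same bounds. We show that it is a uniform interpolant. Let $\chi$ be an equality-free, hidden-free consequence of $N$, and let $\mathfrak A\models\psi^e$ have domain $D$. Let $K$ be the set of constant symbols of $N$ and $\chi$.

As in [15], pass to the domain $D\times(K\sqcup\{0\})$, pull all relations back along the projection, and interpret $c$ as $(c^{\mathfrak A},c)$. The new structure satisfies the same equality-free sentences, and its constants are distinct. By Lemma 14 it satisfies $\Phi_N$, hence $\chi$. Therefore $\mathfrak A\models\chi$.

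*Lower bounds.* Take hidden nullary $P_1,\dots,P_m$ and hidden unary $Y_0,\dots,Y_m$. Let $N$ be the clause form of
$$Y_0(x),\qquad Y_{i-1}(x)\land(P_i\leftrightarrow Q_i(x))\to Y_i(x),\qquad Y_m(x)\to R_0(x)\land R_1(x),$$
for $1\le i\le m$. This is a BPL set of size $O(m)$. For $u\in\{0,1\}^m$, let $Q^u(x)$ be the conjunction of literals saying that the $Q_i(x)$ have truth values $u$. Then
$$\Phi_N\equiv\bigvee_u\forall x\,\big(Q^u(x)\to R_0(x)\land R_1(x)\big).$$
For each $f:\{0,1\}^m\to\{0,1\}$, this implies the BPL clause
$$C_f=\bigvee_u\big(\neg Q^u(x_u)\lor R_{f(u)}(x_u)\big).$$
Let $\mathfrak A_f$ have one element of each $Q$-type $u$, at which $R_{f(u)}$ fails and $R_{1-f(u)}$ holds. It falsifies $C_f$. So any equivalent clause set, and any BPL uniform interpolant, contains a clause $C$ that follows from $\Phi_N$ and is false in $\mathfrak A_f$. Normalise $C$. It then has no negative equality, no literal $x=x$, and no complementary literals.

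For each $u$, the clause $C$ must contain a subclause $\neg Q^u(x)\lor R_j(x)$. Suppose this fails for some $u$. Take the variables of $C$ as distinct elements and make every literal of $C$ false. For each element, the remaining atoms can be chosen so that its type differs from $u$ or both $R_0$ and $R_1$ hold. This is a model of $\Phi_N$ falsifying $C$, a contradiction.

Different types $u$ require different variables, so $C$ has at least $2^m$ variables. Since $C$ is false in $\mathfrak A_f$, each such subclause has $j=f(u)$. Hence $C$ determines $f$, and there are at least $2^{2^m}$ clauses. ∎

### Proof of Theorem 5

Put $\varphi$ in negation normal form. Its *constant Skolemisation* $\mathrm{CSk}(\varphi)$ replaces each existential quantifier by $[c]$, with a fresh constant $c$ each time [15]. This is a path formula. Let $N$ be its BPL clause form.

We need only that $M$ is a finite, hidden-free set of clauses derived from $N$ by the rules of Section 1, with $M\equiv\Phi_N$. For instance, $M=\mathrm{Out}(N)$ will do.

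Delete from $M$ all clauses containing an inequality. An inequality between distinct constants survives every inference and condensation. So the remaining clauses were obtained by ordinary resolution, factoring and condensation, and they lie in BPL by [14]. Let $\mu$ be their path formula. **We claim that $\mu^o$ is the required interpolant.** The time bound has already been proved.

We use a variant of the model construction in [15]. Let $\mathfrak A$ be a relational structure with domain $D$, let $K$ be the set of Skolem constants, and put $D'=D\sqcup K$. Given a function $f:(D')^*\times K\to D$, define $h:(D')^*\to D^*$ by
$$h(\varepsilon)=\varepsilon,\qquad h(wd)=h(w)d\quad(d\in D),\qquad h(wc)=h(w)f(w,c)\quad(c\in K).$$
Let $\mathfrak B_f$ have domain $D'$, with each constant denoting itself. For every predicate $P$, let $P(w)$ hold exactly when $P(h(w))$ holds in $\mathfrak A$.

The map $h$ sends the one-letter extensions of $w$ onto those of $h(w)$. By induction, an ordered formula therefore holds at $w$ in $\mathfrak B_f$ exactly when it holds at $h(w)$ in $\mathfrak A$. In particular, the two structures satisfy the same ordered sentences.

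**(i) If $\mathfrak A\models\varphi$, then $\mathfrak B_f\models\mathrm{CSk}(\varphi)$ for some $f$.**

Define $f$ by recursion on $|w|$. If the existential subformula associated with $c$ has level $|w|$ and holds at $h(w)$, let $f(w,c)$ be a witness. Otherwise choose it arbitrarily. By induction, whenever a subformula of $\varphi$ holds at $h(w)$, its Skolemisation holds at $w$.

**(ii) If $\mathfrak A\models\mu^o$, then $\mathfrak B_f\models M$ for some $f$.**

We define $f$ together with path formulas $\mu_w$ such that $\mu_w^o$ holds at $h(w)$. Start with $\mu_\varepsilon=\mu$. At $w$, choose a term (3) of $\mu_w$ whose translation holds at $h(w)$.

For each $c$ in its conjunction, let $f(w,c)$ witness $\exists x(\beta\land\gamma_c)^o$, and put $\mu_{wc}=\beta\land\gamma_c$. For every other $b\in D'$, put $\mu_{wb}=\beta$, choosing $f(w,b)$ arbitrarily if $b\in K$.

For long words $w$ we have $\mu_w=\top$. Downward induction on $|w|$ shows that $\mu_w$ holds at $w$ in $\mathfrak B_f$. Thus $\mathfrak B_f\models\mu$. Its constants are distinct, so it also satisfies the deleted clauses. This proves (ii).

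Now let $\chi$ be a hidden-free ordered sentence, possibly containing predicates not in $\varphi$. Then
$$\varphi\models\chi\iff\mathrm{CSk}(\varphi)\models\chi\iff M\models\chi\iff\mu^o\models\chi.$$
The first equivalence, due to [15], follows from (i) and $\mathrm{CSk}(\varphi)\models\varphi$. The second follows from $M\equiv\Phi_N$. The third follows from (ii) and $M\models\mu\models\mu^o$. Since $\mu^o$ is an ordered sentence in the visible predicates of $\varphi$, it is a uniform interpolant. ∎
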